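\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\inertia}{\mathbb{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\mathbf{SO}}

\title{Relative Equilibria and Inertia Webs\\ without Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arathoon has shown that the normal relative equilibria of a rotationally symmetric mechanical system are the shapes at which the gradient of the potential is a non-negative multiple of the gradient of a simple eigenvalue of the locked inertia tensor. We give a short proof directly from Newton's equation, using Killing's identity and the expansion of a \(3\times3\) determinant. It requires neither symplectic reduction nor an adapted moving frame. Replacing the determinant with the chain rule proves both versions of the theorem for an arbitrary compact group.
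\end{abstract}

\tableofcontents

\section*{Background and Outline}

A flexible body can spin steadily, without changing shape, if its internal forces exactly cancel the centrifugal ones. Motions of this kind make sense for any mechanical system with a Lie group of symmetries. They are the \emph{\textbf{relative equilibria (RE)}}, the solutions traced out by a one-parameter subgroup.

It helps to begin with particles in the plane. If they turn with angular speed \(s\), the centrifugal force is the gradient of \(s^2\lambda/2\), where \(\lambda\) is the moment of inertia. It cancels the force of a potential \(V\) when
\[
2\nabla V=s^2\nabla\lambda ,
\]
and this equation involves only the shape of the configuration. In space there seems to be an obstacle, since the moment of inertia also depends on the axis. However, a steady rotation must take place about a principal axis, and tilting a principal axis changes the moment of inertia only to second order. The balance of forces is a first-order condition, so it does not notice the tilt. We should therefore expect the planar equation to survive, with \(\lambda\) now one of the three principal moments.

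That it does is the main result of Arathoon \cite{arathoon}, who phrases it in the following language.

\begin{defn}\label{web_defn}
A \emph{\textbf{k-web}} consists of \(k\) regular foliations, each defined almost everywhere, whose leaves are locally the level sets of a function.
\end{defn}

Let \(\SO(3)\) act freely by isometries on a Riemannian manifold \(Q\), preserving a smooth potential \(V\), and write \(\inertia_q\) for the locked inertia tensor. A RE with non-zero angular momentum is \emph{\textbf{normal}} unless that momentum is an eigenvector of \(\inertia_q\) for a repeated eigenvalue.

\begin{thm}[{\cite[Theorem~1]{arathoon}}]\label{rotation_thm}
The eigenvalues \(\lambda_1\le\lambda_2\le\lambda_3\) of \(\inertia_q\) are functions on the shape space \(\B=Q/\SO(3)\), and their level sets form a 3-web. There is a normal relative equilibrium with shape \(x\) if and only if
\[
2\nabla V=\kappa\nabla\lambda_j\quad\text{at }x
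\]
for some \(\kappa\ge0\) and some \(\lambda_j\) which is simple at \(x\). In that case \(x\) is a critical point of \(V\) on the leaf of constant \(\lambda_j\), and the angular momentum \(L\) satisfies \(\inertia_qL=\lambda_jL\) and \(|L|^2=\kappa\lambda_j^2\).
\end{thm}

Two conventions are implicit in this statement. First, an equilibrium (the case \(\kappa=0\)) has no axis, and counts as normal when \(\inertia_q\) has a simple eigenvalue. Second, `almost everywhere' means on a dense open set. We shall see that this set has full measure for analytic systems, and that it need not for smooth ones. As in \cite[Example~1.1]{arathoon}, a constant eigenvalue is allowed and gives a trivial foliation.

Let us compare our route to the theorem with the existing one. The only proof in this generality that we know of is the original. It splits \(TQ\) into horizontal and vertical parts, applies the Legendre transform, and describes the symplectic reduced space locally as the product of a cotangent bundle and a coadjoint orbit. The RE are the critical points of the reduced Hamiltonian. The resulting equations couple shape to momentum, and the central step is to uncouple them by constructing a section of \(Q\to\B\) along which a critical point on the coadjoint orbit stays fixed. A further lemma exchanges momentum for velocity, after which non-degeneracy is identified with simplicity of an eigenvalue. We need none of these steps. We stay on \(Q\), hold the angular velocity fixed, and compare two differentials at a single point.

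The ingredients that we use in their place are classical, and our contribution is only to see that they suffice. Lemma~\ref{balance} is the augmented-potential criterion, which goes back to Smale \cite{smale,marsden} and holds for general Lagrangians \cite{lewis92,crampin}. We prove it by the textbook computation for geodesic orbits of a Killing field \cite[Ch.~VI]{kn}; see \cite{bullo} for a Riemannian treatment of RE. That a steady rotation has a principal axis is familiar from the rigid body, and is the basis of the work of Fujiwara \& P\'erez-Chavela on the sphere \cite{fuji}. We obtain it by trading a variation of the configuration for one of the velocity, as does Lewis \cite{lewis13}. Lemma~\ref{eigen} is the first-order perturbation formula for a simple eigenvalue \cite[Ch.~II]{kato}, often named after Hellmann and Feynman, and Eq.~\eqref{envelope} is the envelope theorem. Each of these is proved below in a few lines.

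The paper is arranged as follows. Section~\ref{forces} derives the balance of forces. Section~\ref{compact} deduces the two results for compact groups, \cite[Theorems~2 and~3]{arathoon}. Section~\ref{rotations} proves Theorem~\ref{rotation_thm} and can be read straight after Section~\ref{forces}. Section~\ref{regularity} contains no dynamics, and checks the regularity demanded by Definition~\ref{web_defn}, which is left implicit in \cite{arathoon}. We do not revisit the applications in that paper to the spherical 3-body problem and to stability.

\section{Main Result}

Let a compact Lie group \(G\) act freely by isometries on \(Q\), preserving \(V\). The motions are the solutions of Newton's equation \(D_{\dot q}\dot q=-\nabla V\), where \(D\) is the Levi-Civita connection. We identify functions on \(\B=Q/G\) with their pullbacks by the orbit map \(\pi\). Since \(\pi\) is a submersion, a linear relation holds between their gradients at \(x=\pi(q)\) exactly when it holds between their differentials at \(q\). We also fix an invariant inner product on \(\mathfrak g\), and so identify coadjoint orbits with adjoint orbits.

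\subsection{The Balance of Forces}\label{forces}

For \(\omega\in\mathfrak g\) let \(X_\omega\) be the vector field with flow \(q\mapsto\exp(t\omega)q\). The \emph{\textbf{locked inertia tensor}} is the positive-definite symmetric operator \(\inertia_q\) on \(\mathfrak g\) which gives the kinetic energy of this flow,
\[
K_\omega(q)=\tfrac12|X_\omega(q)|^2=\tfrac12\langle\inertia_q\omega,\omega\rangle .
\]
The isometry \(g\) carries \(X_\omega\) to \(X_{\Ad_g\omega}\), and hence
\begin{equation}\label{equivariance}
\inertia_{gq}=\Ad_g\inertia_q\Ad_g^{-1}.
\end{equation}
The pair \((q,\omega)\) is a RE if \(\exp(t\omega)q\) is a motion. Its shape is \(\pi(q)\), its \emph{\textbf{angular velocity}} is \(\omega\), and its \emph{\textbf{angular momentum}} is \(L=\inertia_q\omega\). In an expression such as \(dK_\omega\) the subscript is always held fixed.

\begin{lem}\label{balance}
The pair \((q,\omega)\) is a relative equilibrium if and only if \(dV=dK_\omega\) at \(q\).
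\end{lem}
\begin{proof}
As \(X=X_\omega\) is a Killing field, the map \(Y\mapsto D_YX\) is skew-symmetric. Thus
\[
\langle D_XX,Y\rangle=-\langle D_YX,X\rangle=-dK_\omega(Y).
\]
The curve \(\exp(t\omega)q\) therefore has acceleration \(-\nabla K_\omega\), and is a motion precisely when it consists of critical points of \(V-K_\omega\). The flow of \(X\) preserves this function, so it is enough that \(q\) be critical.
\end{proof}

\subsection{The Two Webs of a Compact Group}\label{compact}

Fix an orbit \(\orb\subset\mathfrak g\), put \(J_a(q)=\frac12\langle\inertia_q^{-1}a,a\rangle\), and let \(F\) stand for either \(J\) or \(K\). Let \(a_j\) range over the non-degenerate critical points of \(a\mapsto F_a(q)\) on \(\orb\). By the implicit function theorem each extends to a smooth family of critical points \(a_j(p)\) of \(a\mapsto F_a(p)\), for \(p\) near \(q\). We call the critical value
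\[
f_j(p)=F_{a_j(p)}(p)
\]
a \emph{\textbf{branch}}, and denote it by \(\Gamma_j\) if \(F=J\) and by \(\Lambda_j\) if \(F=K\).

Each choice of \(F\) has its own notion of normality. For \(F=J\) a RE is normal if its momentum is a non-degenerate critical point of \(a\mapsto J_a(q)\) on the orbit through that momentum. For \(F=K\) we ask the same of its velocity and \(a\mapsto K_a(q)\). As before, an equilibrium counts as normal when there is at least one branch.

\begin{thm}[{\cite[Theorems~2 and~3]{arathoon}}]\label{compact_thm}
The branches descend locally to \(\B\), where the level sets of the \(\Gamma_j\) form the \textup{\textbf{amended web}} and those of the \(\Lambda_j\) form the \textup{\textbf{augmented web}}. There is a normal relative equilibrium with shape \(x\) and with
\begin{enumerate}
\item momentum in a scalar multiple of \(\orb\) if and only if \(\nabla V=-\kappa\nabla\Gamma_j\),
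\item velocity in a scalar multiple of \(\orb\) if and only if \(\nabla V=\kappa\nabla\Lambda_j\),
\end{enumerate}
at \(x\), for some \(j\) and some \(\kappa\ge0\). In either case \(x\) is a critical point of \(V\) on the corresponding leaf.
\end{thm}
\begin{proof}
Because \(a_j(p)\) is critical, its variation contributes nothing to the chain rule:
\begin{equation}\label{envelope}
df_j=dF_a\quad\text{at }p,\quad\text{where }a=a_j(p).
\end{equation}
By Eq.~\eqref{equivariance} we have \(F_a(gp)=F_{\Ad_g^{-1}a}(p)\), which is stationary in \(g\) at the identity, again because \(a\) is critical. So \(df_j\) vanishes along the fibres of \(\pi\), and \(f_j\) descends to a neighbourhood of \(x=\pi(q)\). Starting from \((gq,\Ad_ga_j)\) gives the same function there. The level sets form a web by Proposition~\ref{compact_web}.

Since \(F_a\) is quadratic in \(a\), the normal RE in question are those whose momentum, respectively velocity, is \(sa_j\) for some \(j\) and some \(s\in\R\). Eq.~\eqref{envelope} and the identity \(d(\inertia^{-1})=-\inertia^{-1}(d\inertia)\inertia^{-1}\) give, at \(q\),
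\[
dK_\omega=-s^2d\Gamma_j\quad\text{if }\inertia_q\omega=sa_j,
\qquad
dK_\omega=s^2d\Lambda_j\quad\text{if }\omega=sa_j .
\]
Both equivalences now follow from Lemma~\ref{balance}, with \(\kappa=s^2\). In each case \(dV\) vanishes on \(\ker df_j\), which is the last assertion.
\end{proof}

\subsection{The Rotation Group}\label{rotations}

Now take \(G=\SO(3)\), so that \(\mathfrak g=\R^3\) and \(\Ad_g=g\). By Eq.~\eqref{equivariance} the ordered eigenvalues \(\lambda_j\) of the inertia tensor are invariant, and so are continuous functions on \(\B\).

\begin{lem}\label{eigen}
If \(\lambda_j\) is simple at \(q\) then it is smooth near \(q\), and \(2dK_\omega=|\omega|^2d\lambda_j\) at \(q\) for every \(\omega\) in the corresponding eigenline of \(\inertia_q\).
\end{lem}
\begin{proof}
Fix an orthonormal basis with \(\inertia_qe_i=\lambda_i(q)e_i\), and let \(A(p)\) be the matrix of \(\inertia_p\) in this basis. Expand
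\[
\chi(p,t)=\det\bigl(A(p)-t\,\Id\bigr)=\prod_i\bigl(A_{ii}(p)-t\bigr)+\cdots .
\]
Every omitted term has at least two off-diagonal factors, and so vanishes to second order at \(p=q\). Hence, at the point \((q,\lambda_j(q))\),
\[
d\chi=c\,(dA_{jj}-dt),\quad\text{where}\quad c=\prod_{i\ne j}\bigl(\lambda_i(q)-\lambda_j(q)\bigr)\ne0 .
\]
By the implicit function theorem the continuous root \(t=\lambda_j(p)\) is smooth near \(q\), with \(d\lambda_j=dA_{jj}\) at \(q\). Finally, \(2K_\omega=|\omega|^2A_{jj}\) for \(\omega\in\R e_j\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rotation_thm}]
Let \((q,\omega)\) be a RE. As \(V\) is invariant, Lemma~\ref{balance} and Eq.~\eqref{equivariance} give
\[
0=dK_\omega(X_\eta(q))=\frac{d}{dt}\Big|_{t=0}K_{\exp(-t\eta)\omega}(q)=-\langle\inertia_q\omega,\eta\times\omega\rangle
\]
for every \(\eta\in\R^3\). Thus \(\omega\times\inertia_q\omega=0\), so \(\omega\) lies in an eigenspace of \(\inertia_q\) and \(L=\lambda_j\omega\). The normal RE are therefore the RE for which \(\omega\) lies in the eigenline of a simple eigenvalue \(\lambda_j\).

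For any \(\omega\) in such a line, Lemmas~\ref{balance} and~\ref{eigen} say that \((q,\omega)\) is a RE if and only if
\begin{equation}\label{criterion}
2dV=|\omega|^2d\lambda_j\quad\text{at }q.
\end{equation}
As \(\omega\) runs over the line, \(\kappa=|\omega|^2\) takes every non-negative value, which proves the equivalence. By Eq.~\eqref{criterion}, \(dV\) vanishes on \(\ker d\lambda_j\), so \(x\) is critical on its leaf. From \(L=\lambda_j\omega\) we get \(\inertia_qL=\lambda_jL\) and \(|L|^2=\kappa\lambda_j^2\). The level sets form a 3-web by Proposition~\ref{rotation_web}.
\end{proof}

\begin{rmk}
The derivation of Eq.~\eqref{criterion} neither inverts \(\inertia_q\) nor uses a smooth structure on \(\B\). As a criterion on \(Q\), for \(\omega\) in a simple eigenline, it therefore holds for every isometric action of \(\SO(3)\), whether free or not.
\end{rmk}

\section{Regularity of Webs}\label{regularity}

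We use one observation about the rank of a continuous matrix-valued function: it is locally constant on a dense open set. Indeed, within any non-empty open set the points of largest rank form a non-empty open set. If the entries are analytic then this dense open set has full measure, because on a connected chart the rank can only drop on the zero set of a minor which is not identically zero.

Applied to a differential, this shows that the level sets of a smooth function form a regular foliation near each point of a dense open set. The leaves are hypersurfaces where the rank is one, and are open where it is zero. We call the system analytic if \(Q\), its metric and the action are real-analytic.

\begin{propn}\label{rotation_web}
For \(G=\SO(3)\) the level sets of \(\lambda_1,\lambda_2,\lambda_3\) form regular foliations on a dense open subset of \(\B\), which has full measure if the system is analytic.
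\end{propn}
\begin{proof}
The number of distinct eigenvalues is the dimension of the span of \(\Id,\inertia,\inertia^2\), which is the rank of the Gram matrix \((\Tr\inertia^{i+k})_{0\le i,k\le2}\). Where this rank is locally constant so are the multiplicities, by continuity. There the simple eigenvalues are smooth by Lemma~\ref{eigen}, and so is a repeated one, since it can be recovered from the trace. For an analytic system the same argument makes them analytic. Now apply the observation above to the Gram matrix, and then to each \(d\lambda_j\).
\end{proof}

\begin{propn}\label{compact_web}
For compact \(G\) there are finitely many branches at each point. The level sets of each form a regular foliation on a dense open subset of its domain, which has full measure if the system is analytic.
\end{propn}
\begin{proof}
The critical set of the polynomial \(a\mapsto F_a(q)\) on the compact analytic manifold \(\orb\) is a compact real-analytic set. Any such set has finitely many connected components \cite[\S2]{bm}. A non-degenerate critical point is isolated, so it is one of these components. For the second claim, each \(f_j\) is smooth, and is analytic if the system is, so the observation applies to \(df_j\).
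\end{proof}

\begin{ex}[Full measure can fail for smooth systems]
Let \(C\subset\R\) be a Cantor set of positive length, and let \(h\colon\R^2\to[0,1)\) be smooth with zero set \(C\times C\). On \(Q=\SO(3)\times\R^2\) take the sum of the Euclidean metric and the left-invariant metric with principal moments \(1+h(x)\), \(3\) and \(4\). The level set \(\lambda_1=1\) has positive area and is totally disconnected. Every neighbourhood of any of its points also contains regular points of \(h\), where the level sets are curves. Hence the level sets of \(\lambda_1\) do not form a regular foliation near any point of \(C\times C\).
\end{ex}

\end{document}
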